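# Local multiplicity of continuous maps is governed by prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević and Karasev stated characteristic class criteria that force local k-fold points of a continuous map between manifolds, for k a power of 2 or an odd prime. We show that their two determinant criteria are false as stated. We replace them by one criterion, in terms of iterated Steenrod operations, valid for all prime powers and for topological manifolds. For other k we eliminate local k-fold points far beyond general position. Consequently, for every k, the codimension needed to avoid local k-fold points on all m-manifolds is asymptotic to m/(K−1), where K is the least prime power ≥ k.

## 1. Introduction

Maps are continuous and manifolds have no boundary. For a map f: X → Y, let Z_k(f) be the closed set of points each of whose neighbourhoods contains k distinct points with a common image. For compact X, the map has a *local k-multiplicity* in the sense of [BK] exactly when Z_k(f) ≠ ∅.

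For f: M^m → N^n put ℓ = n−m and ν = f\*τN − τM.

### Previous results

Karasev [Ka] showed that a mod p Euler class on a configuration space forces local k-multiplicity. He obtained the following information about it:

- a complete computation for k an odd prime;
- for k = 2^r, its leading coefficient modulo w_{ℓ+2}, w_{ℓ+3}, …;
- for k = 4 and ℓ = 0, 1, the exact leading coefficient.

The main theorems of Blagojević and Karasev [BK, Theorems 1.1, 1.2] assert that local k-multiplicity is forced by

det(w_{ℓ+1+s−i+j}(ν))_{1≤i,j≤k−1} ≠ 0 for some s ≥ 0

when k = 2^r, and by the analogous Chern determinant when k is an odd prime. Section 2 gives counterexamples to both. Their special cases [BK, Theorems 1.3, 1.4] are true and are recovered below.

In the other direction, general position removes k-fold points when (k−1)ℓ > m. I know of no earlier improvement of the slope 1/(k−1) for local multiplicity.

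There is a related result for complexes. If k is not a prime power, Avvakumov, Karasev and Skopenkov [AKS] map every m-complex to R^{m+⌈(m+3)/k⌉} so that no k *pairwise disjoint faces* have a common image point. They use the Mabillard–Wagner theorem [MW], which requires kℓ ≥ m+3; see [BFS] for a recent account. Their conclusion does not control local k-fold points.

### New results

Fix a prime p and use F_p coefficients. For p = 2 put ε = 1 and P^i = Sq^i. For odd p put ε = 2.

Call a word Θ = θ_r⋯θ_1 **ℓ-excessive of length r** if each θ_j is P^{i_j} or, for odd p, βP^{i_j}, and

ε i_j > ℓ + deg θ_1 + ⋯ + deg θ_{j−1}  (1 ≤ j ≤ r).

Let U be the stable Thom class of ν. For odd p we assume that ν is orientable. This can be arranged by passing to a double cover of M, which does not change local multiplicities.

**Theorem A.** Let f: M^m → N^{m+ℓ} be a map of topological manifolds, with M closed. If ΘU ≠ 0 for some ℓ-excessive word Θ of length r, then f has a local p^r-multiplicity. Moreover,

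dim Z_{p^r}(f) ≥ m − deg Θ.

For example,

Sq²Sq¹U = (w₁³+w₁w₂)U and Sq⁴Sq²U = (w₂³+w₃²+w₁w₂w₃+w₂w₄)U

give Karasev's two classes for k = 4. The classes P^iU with 2i > ℓ give his classes for odd primes. Proposition 2 shows that Theorem A detects everything that the stabilized mod p Euler class detects.

Now let k ≥ 2 be arbitrary. Throughout, **K is the least prime power ≥ k, and c = 2(K−k)+1.**

**Theorem B.** Let X be a compact polyhedron of dimension m, and suppose that (K−1)(n−m−c) > m.

1. There is a map X → R^n all of whose fibres have fewer than k points.
2. Every map from X to a smooth n-manifold is a uniform limit of maps with no local k-multiplicity.

The two theorems match asymptotically for every k. Blagojević and Karasev asked for the least n such that a given manifold maps to R^n without local k-multiplicity. Let n_k(m) be the maximum of this number over closed smooth m-manifolds. Let α_p denote the sum of the digits in base p.

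**Corollary C.** Write K = p^r and t = ⌊m/(ε(K−1))⌋.

1. We have m + ε(t−α_p(t)) ≤ n_k(m) ≤ m + ⌊m/(K−1)⌋ + c + 1. In particular,

   **n_k(m) = m + m/(K−1) + O_k(log m).**

2. Let ℓ ≥ 0. If m < (K−1)(ℓ−c), every map M^m → N^{m+ℓ} of smooth manifolds, with M closed, is homotopic to one without local k-multiplicity. If m ≥ (K−1)(ℓ+2)+2, this fails for some map of closed smooth manifolds.

The table shows the effect on the limit of (n_k(m)−m)/m.

| k | range given by earlier criteria and general position | true value |
|---|---|---|
| 6 | [1/6, 1/5] | 1/6 |
| 9 | [1/10, 1/8] | 1/8 |
| 14 | [1/15, 1/13] | 1/15 |
| 24 | [1/28, 1/23] | 1/24 |

We do not determine n_k(m) exactly.

Theorem B(1) is optimal up to the additive constant c. Indeed, if (K−1)(n−m) ≤ m, every map from the m-skeleton of a large simplex to R^n has a K-fold point [V]. When K ≥ k+2 and m is large, Theorem B(1) also lowers the dimension obtained in [AKS]. Its proof uses no Whitney trick.

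Theorem A gives new bounds even for powers of 2.

**Corollary D.** Suppose that the binary digit of m at 2^t is 0, and that 0 ≤ ℓ < 2^t. Then every map RP^m → S^{m+ℓ} has a local 2^r-multiplicity with r = α₂(⌊m/2^t⌋). In particular, every map RP^m → S^m has a local 2^{α₂(m+1)−1}-multiplicity.

For m = 3·2^j−2 and ℓ = 0 this gives 2^j > m/3, whereas [BK, Theorem 1.3] gives 2.

**Sources of ideas.** The stabilization in Section 3 comes from [Ka], which also uses nested configurations. Towers of Steenrod squares and supports of cohomology classes were combined by Guth [Gu] in another problem. The equivariant map used in Section 5 is due to [AKS] and extends work of Özaydin.

## 2. Counterexamples to the determinant criteria

For a surface F, the quotient map f: F×F → Sym²F has fibres of at most two points.

**The real criterion.** Take F = RP², so that Sym²F ≅ RP⁴ [DL]. Let a, b be the degree one generators of the two factors. The generator of H¹(RP⁴) pulls back to h = a+b. Since a³ = b³ = h⁴ = 0,

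w(ν) = (1+h)⁵(1+a)^{−3}(1+b)^{−3} = (1+h)(1+a)(1+b).

Hence w₁ = 0 and w₃ = a²b+ab². For k = 4 and s = 0 the determinant is w₁³+w₃ ≠ 0. But f has no 4-fold point, contrary to [BK, Theorem 1.1].

**The complex criterion.** Take F = CP¹, so that Sym²F = CP². With the analogous notation,

c(ν) = (1+h)³(1+2a)^{−1}(1+2b)^{−1} = 1+h−h².

For k = 3 and s = 0 the determinant is c₁²−c₂ = 4ab, which is nonzero mod 3. But f has no triple point, contrary to [BK, Theorem 1.2].

## 3. Proof of Theorem A

Let G = Z/p, and let ω_t be the standard generator of H^t(BG). Write Conf_j for the space of ordered j-tuples of distinct points. We use two standard facts.

**(F1)** [SE, Chapter VII] A class a ∈ H^q(T) has a natural external power in H_G^{pq}(T^p). If a vanishes on an open set O, its power vanishes on the set of tuples having a coordinate in O; this is the relative form of the construction. The restriction of the power to the diagonal is

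Σ_t D_t(a) × ω_t ∈ H\*(T×BG).

Up to units, D_{(q−εi)(p−1)}(a) = P^i a. For odd p, also D_{(q−2i)(p−1)−1}(a) = βP^i a up to a unit. The other D_t vanish.

**(F2)** [Co], [BLZ, Theorem 6.1] For d ≥ 2, the class ω_t is nonzero on Conf_p(R^d)/G whenever t ≤ (d−1)(p−1).

Homology classes have compact carriers, so (F2) also holds for some finite G-complex C ⊂ Conf_p(R^d). We may rescale C freely.

**Lemma 1.** Let E → B be an F_p-oriented R^{d+ℓ}-bundle over a finite complex, where d ≥ 2 and d+ℓ ≥ 1. Let Φ: B×R^d → E be a map over B whose point preimages all have fewer than p^r points. Then every ℓ-excessive word of length r annihilates the Thom class of E.

*Proof.* Let T → B be the fibrewise one-point compactification of E, with section at infinity B_∞. Since B_∞ is a retract of T, the map H\*(T,B_∞) → H\*(T) is injective. Let a₀ ∈ H^{d+ℓ}(T) be the image of the Thom class, and put a_j = θ_j a_{j−1}.

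We prove the following claim by induction on j.

*For every ρ > 0 there is a closed set A ⊂ T×R^d such that:*

- *(a) the pullback of a_j vanishes on the complement of A;*
- *(b) if (y,v) ∈ A and y lies over b, then Φ(b,u) = y for at least p^j points u with |u−v| < ρ.*

For j = r, condition (b) forces A = ∅. Then (a) gives a_r = 0, which proves the lemma.

For j = 0 take A = {(Φ(b,v),v)}. Its complement is a bundle over B×R^d whose fibres are punctured spheres. The section at infinity is therefore a homotopy equivalence into this complement, and a₀ vanishes on that section.

Assume the claim for j, and let ρ > 0. Rescale C so that all points of its configurations have norm less than ρ/2. Choose ρ′ < ρ/2 such that the ρ′-balls about the points of each configuration in C are disjoint. Let A satisfy the claim for j and ρ′. Define

A′ = {(y,v) : for some (x₁,…,x_p) ∈ C, (y,v+x_i) ∈ A for all i}.

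This set is closed because C is compact. It satisfies (b) for j+1 and ρ because the balls are disjoint.

Let O be the complement of A′, and put Ω = O×C, with G acting on C. The open sets

Ω_i = {(y,v,x) ∈ Ω : (y,v+x_i) ∉ A}

cover Ω and are permuted cyclically by G. By (a), the pullback of a_j from T to Ω vanishes on Ω₁.

Let γ generate G. The equivariant map Ω → Ω^p given by z ↦ (z,γz,…,γ^{p−1}z) takes values in tuples having a coordinate in Ω₁. By (F1), it pulls the external power of a_j back to zero. Its composite with Ω^p → T^p is the projection Ω → T followed by the diagonal. Thus

Σ_t D_t(a_j)|_O × ω_t = 0 in H\*(O × C/G).

By (F2) and the Künneth theorem, D_t(a_j)|_O = 0 for t ≤ (d−1)(p−1). Consequently P^i a_j, and hence also βP^i a_j, vanishes on O whenever

εi > deg a_j − d = ℓ + deg θ₁ + ⋯ + deg θ_j.

This proves (a) for a_{j+1}. ∎

*Proof of Theorem A.* Write ΘU = χU with 0 ≠ χ ∈ H\*(M), and put Z = Z_{p^r}(f). We first show that χ vanishes on M∖Z. It suffices to show that b\*χ = 0 for every map b: B → M∖Z from a finite complex.

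The map (z,x) ↦ (z,f(x)) from B×M to B×N is a map of microbundles b\*τM → b\*f\*τN. By Kister's theorem [Ki], every neighbourhood of the zero section of such a microbundle contains a bundle with Euclidean fibres, unique up to isomorphism.

Choose such a bundle η in B×N. Then choose ξ in B×M so small that it maps into η and no fibre of ξ contains p^r points with a common image. This is possible because b(B) is compact and misses Z.

By [Mi] and [Ki], there is a bundle ζ with ξ⊕ζ ≅ B×R^d, for d as large as we wish. Adding the identity of ζ gives a map B×R^d → η⊕ζ satisfying the hypothesis of Lemma 1. The bundle η⊕ζ stably represents b\*ν. Hence b\*χ = 0.

By Poincaré duality there is a class u of degree m−deg Θ, with coefficients twisted by the orientation of M, such that χu ≠ 0. Suppose that Z is empty or that dim Z < m−deg Θ. Then u vanishes in the Čech cohomology of Z, and hence on an open neighbourhood of Z. Since χ vanishes on M∖Z, we obtain χu = 0, a contradiction. ∎

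## 4. Theorem A exhausts the Euler class

This section is not used later. Let M and N be smooth, and let k = p^r. Let E be the sum of f\*τN and the normal bundle of M in R^d. Choose d ≥ 2 so that the rank of E is even and exceeds m. Let W_k be the reduced permutation representation of the symmetric group S_k.

The method of [Ka] and [BK] tests the mod p Euler class e of E⊗W_k over M × Conf_k(R^d)/S_k.

**Proposition 2.** We have e ≠ 0 if and only if ΘU ≠ 0 for some ℓ-excessive word of length r.

*Proof.* The class e comes from M×BS_k. There U·e is, up to sign, the diagonal k-th power 𝒫_k(U), because the normal bundle of the diagonal E ⊂ E^{⊕k} is E⊗W_k. Thus e ≠ 0 exactly when the slant product 𝒫_k(U)/z is nonzero for some z in the image of

H_\*(Conf_k(R^d)/S_k) → H_\*(BS_k).

By Cohen's computation [Co], in which the Browder brackets map to zero, this image is spanned by classes of two kinds:

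- certain products, which come from BS_a×BS_{k−a} with 0 < a < k;
- all iterated operations z = Q_{t_r}⋯Q_{t_1}[pt] with t_j ≤ (d−1)(p−1).

Here Q_t z′ is the image of e_t⊗(z′)^{⊗p}, and e_t is dual to ω_t.

Over BS_a×BS_{k−a}, the bundle E⊗W_k contains E, which has a nowhere zero section. So products contribute nothing.

On S_{k/p}≀G, the power 𝒫_k restricts to 𝒫_p∘𝒫_{k/p}. Expand 𝒫_{k/p}(U) = Σ a_i×b_i. The mixed terms in the p-th power of this sum contain products of the a_i. These vanish, since U² = 0. The remaining terms give

𝒫_k(U)/Q_t z′ = ±D_t(Σ⟨b_i,z′⟩a_i) = ±D_t(𝒫_{k/p}(U)/z′).

By induction, 𝒫_k(U)/z = ±D_{t_r}⋯D_{t_1}U. By (F1), the bounds t_j ≤ (d−1)(p−1) are precisely the inequalities defining an ℓ-excessive word. ∎

## 5. Proof of Theorem B

We first remove K-fold points by general position, keeping c coordinates in reserve. We then use those coordinates to split the fibres of sizes K−1, K−2, …, k in turn.

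### 5.1 Splitting fibres

We use the following theorem of [AKS].

**(F3)** If j is not a prime power, every finite free S_j-complex has an equivariant map to (R²)^j∖Δ, where Δ is the set of constant tuples.

The manifold Conf_j(R^L) maps equivariantly to the join of jL+1 copies of S_j. So (F3) provides a *bounded* equivariant map

φ = (φ₁,…,φ_j): Conf_j(R^L) → (R²)^j∖Δ.

**Lemma 3.** Let X ⊂ R^L be compact, let S ⊂ X be closed, and let g: X → Y be a map to a Hausdorff space. Suppose that:

- every fibre of g has fewer than K points;
- every fibre of g has fewer than k points in S;
- g is injective on a neighbourhood of each point of X∖S.

Then there is a map h: X → R^c such that every fibre of (g,h) has fewer than k points.

*Proof.* Put δ(x) = dist(x,S), with δ = 1 if S is empty. Replace g by (g,δ). Now δ is constant on fibres, and every fibre with at least k points misses S. These properties persist when further coordinates are added, and so does local injectivity off S.

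Suppose that all fibres have at most j points, where k ≤ j < K. We show that two further coordinates reduce this bound to j−1. Doing so for j = K−1, …, k uses 1+2(K−k) = c coordinates in total.

Let Σ ⊂ Conf_j(X) consist of the tuples with a common image. Each such tuple enumerates an entire fibre. Let A be the union of these fibres.

For t > 0, the set Σ_t = {x ∈ Σ : δ(x₁) ≥ t} is compact. Indeed, a limit of such tuples lies outside S, where local injectivity prevents two entries from colliding. Its image A_t = A∩{δ ≥ t} under the first projection is therefore compact. It follows that A∪S is closed.

Since j is not a prime power, the map φ is available. Define u: A → R² by

u(x₁) = φ₁(x₁,…,x_j),  (x₁,…,x_j) ∈ Σ.

The point x₁ determines the other entries up to order, and φ₁ is invariant under their permutations. So u is well defined. Equivariance gives u(x_i) = φ_i(x₁,…,x_j) for every i. Thus u is nonconstant on each j-point fibre.

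The projection Σ_t → A_t is a quotient map, so u is continuous on each A_t, and hence on A. Since u is bounded, the function equal to δu on A and to 0 on S is continuous on A∪S. Extend it to X by Tietze's theorem.

On each j-point fibre δ is a positive constant, so the extension is nonconstant there. Adding it to g splits all these fibres. ∎

### 5.2 General position

Realize X as a finite simplicial complex in R^L. Let V be a manifold with a smooth foliation of codimension q = m+λ, where (K−1)λ > m. Fix a countable foliated atlas with transverse coordinates τ_α: V_α → R^q.

**Lemma 4.** Every map X → V can be uniformly approximated by a map f for which there is a closed set S ⊂ X with the following property. For every α, the map τ_α f on f^{−1}(V_α) satisfies the three conditions listed in Lemma 3.

*Proof.* Extend the given map to an open neighbourhood of X in R^L. Approximate it by a smooth map f that is generic for the countably many conditions below. This is possible by the multijet transversality theorem [GG, II.4.13].

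Consider K distinct points in prescribed open simplices with a common image under τ_α f. This locus has expected dimension at most

Km − (K−1)q = m − (K−1)λ < 0.

It is therefore empty.

For intersecting closed simplices σ and σ′, possibly equal, consider the points of σ∩σ′ at which d(τ_α f) is not injective on the direction space of aff(σ∪σ′). This condition is independent of the chart. Let S be the union of these finitely many closed sets.

Let x ∉ S. Any two points of X close enough to x lie in simplices σ, σ′ containing x. The restriction of τ_α f to aff(σ∪σ′) is an immersion at x. Hence τ_α f is injective on a neighbourhood of x in X.

If dim(σ∩σ′) = t, then e := dim aff(σ∪σ′) ≤ 2m−t. The noninjective linear maps R^e → R^q form finitely many rank strata, each of codimension at least q−e+1. So S is defined by finitely many jet conditions, each of expected dimension at most

t − (q−e+1) ≤ m−λ−1.

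The locus of k distinct points of S with a common image under τ_α f thus has expected dimension at most

k(m−λ−1) − (k−1)q = m − (2k−1)λ − k.

There is a power of 2 between k and 2k, so K ≤ 2k. The expected dimension is therefore negative, and this locus is empty too. ∎

*Proof of Theorem B(1).* Apply Lemma 4 to R^{n−c}, foliated by points and with a single chart. Then apply Lemma 3. ∎

### 5.3 Arbitrary targets

For a general target N, the leaves of a foliation supply the c reserved coordinates. We use Haefliger's theorem [H] in the following form.

**(F4)** On an open smooth manifold homotopy equivalent to a complex of dimension at most q, every plane field of codimension q is homotopic to the tangent field of a smooth foliation.

*Proof of Theorem B(2).*

**Step 1: a foliation.** By simplicial approximation, we may assume that the map takes values in a finite subcomplex of dimension at most m of a fine triangulation of N. Let V be an open regular neighbourhood of this subcomplex.

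Since m ≤ n−c, the bundle τV has c independent sections. By (F4), V has a foliation with c-dimensional leaves whose tangent bundle is trivial. Fix a frame v₁,…,v_c of that bundle. After a further approximation, the map f: X → V satisfies Lemma 4 with q = n−c.

Embed N in a Euclidean space R^J. Let d_F be the induced distance along leaves, infinite between different leaves. Fix a compact neighbourhood Q of f(X) in V.

Choose ρ > 0 so small that the following hold for all z ∈ Q, where L_z = {z′ : d_F(z,z′) ≤ ρ}.

1. All points of V within Euclidean distance ρ of z lie in one chart V_α.
2. The leafwise exponential map exp_z takes the closed ρ-ball diffeomorphically onto L_z, and d_F(z,z′) ≤ 2|z−z′| for z′ ∈ L_z.
3. Each u ∈ R^J with |u−z| ≤ ρ/10 has a unique nearest point π(z,u) in L_z, depending continuously on (z,u).

Such a ρ exists because the local leaves near Q have uniformly bounded second fundamental forms.

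By (2), d_F(z,π(z,u)) ≤ 4|u−z|. This implies:

(∗) If d_F(z,z′) ≤ ρ/10, then π(z,u) = π(z′,u) whenever both are defined.

Indeed, both nearest points then lie in L_z∩L_{z′}.

Take an arbitrarily small η ≤ ρ/(100K) such that all points within leafwise distance 10η of f(X) lie in Q. Choose ω > 0 such that |x−x′| ≤ Kω implies |f(x)−f(x′)| ≤ η.

**Step 2: a quotient of X.** Call x and x′ *adjacent* if

|x−x′| ≤ ω and d_F(f(x),f(x′)) ≤ ρ.

This relation is closed, reflexive and symmetric. By (2), the images of adjacent points are joined by a leafwise path of length at most 2η. Let ∼ be the equivalence relation generated by adjacency.

A set of at most K points that is connected under adjacency has diameter at most Kω. By (1), its image and the connecting paths lie in one chart. So the set lies in a fibre of some τ_α f.

An equivalence class with at least K points would contain a connected set of exactly K points, contradicting Lemma 4. Hence every class has fewer than K points and lies in a fibre of some τ_α f. In particular, it has fewer than k points in S. Its image under f has Euclidean diameter at most η and leafwise diameter at most 2Kη.

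The relation ∼ is the K-fold composite of a closed relation on a compact space, so it is closed. Therefore Y = X/∼ is compact Hausdorff. Let g: X → Y be the quotient map.

Near a given point x, equivalent points have the same value of τ_α f, for the chart supplied by (1) at f(x). So g is locally injective off S. Lemma 3 now gives h: X → R^c such that all fibres of (g,h) have fewer than k points.

**Step 3: making f constant on classes.** For each y ∈ Y choose x_y ∈ g^{−1}(y). Since g is closed, the set

{y′ : |f(x)−f(x_y)| < 2η for all x ∈ g^{−1}(y′)}

is an open neighbourhood of y. Average the points f(x_y) using a partition of unity subordinate to finitely many of these sets. This gives a map F: Y → R^J with |F(g(x))−f(x)| < 2η for all x. Put

f₀(x) = π(f(x), F(g(x))).

This map is continuous, and d_F(f₀(x),f(x)) ≤ 8η. By (∗), it is constant on each class.

**Step 4: splitting the classes.** Multiply h by a small positive constant so that the vectors Σ h_i(x)v_i(f₀(x)) have length at most η. Define

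f₁(x) = exp_{f₀(x)}(Σ h_i(x)v_i(f₀(x))).

Then d_F(f₁(x),f(x)) ≤ 9η.

Suppose that k distinct points forming a set of diameter at most ω have the same image under f₁. Their images under f are at leafwise distance at most 18η ≤ ρ from one another, so the points are pairwise adjacent. They therefore have the same value of g, and so the same value of f₀. By (2), they also have the same value of h. This contradicts the choice of h.

Thus f₁ has no local k-multiplicity, and it is within 9η of f. ∎

## 6. Proofs of the corollaries

Write P = Σ P^i for the total operation.

**Lemma 5.** Suppose that P^sU = uU, that P^iU = 0 for all i > s, and that εs > ℓ. If u^{(p^r−1)/(p−1)} ≠ 0, then f has a local p^r-multiplicity.

*Proof.* The class u has degree εs(p−1). So P^{s(p−1)}u = u^p, and all higher operations annihilate u. The Cartan formula gives

P^{js(p−1)+s}(u^jU) = u^{pj+1}U.

By induction,

P^{p^{r−1}s}⋯P^{ps}P^sU = u^{(p^r−1)/(p−1)}U.

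This word is ℓ-excessive, since εsp^j > ℓ+εs(p^j−1) for every j. Apply Theorem A. ∎

Taking u = w_s(ν) recovers [BK, Theorem 1.3]. Taking u = c_s(ν)^{p−1} recovers [BK, Theorem 1.4] and extends it to all powers of p.

Below, 𝐏^a means RP^a if p = 2 and CP^a otherwise. Its cohomology generator x has degree ε.

*Proof of Corollary C.* The upper bound in (1) and the first assertion of (2) follow from Theorem B.

For the lower bound in (1), write t = Σ_j p^{i_j} with α_p(t) summands. Let M be the product of the spaces 𝐏^{(K−1)p^{i_j}} and a torus chosen to make dim M = m. Since x_j^{Kp^{i_j}} = 0, every map M → R^{m+ℓ} satisfies

PU = ∏_j (1+x_j^{p−1})^{−(K−1)p^{i_j}−1} U = ∏_j (1+x_j^{p−1})^{p^{i_j}−1} U.

The top term is P^sU = uU with s = t−α_p(t), and

u^{(K−1)/(p−1)} = ∏_j x_j^{(K−1)(p^{i_j}−1)} ≠ 0.

Whenever ℓ < εs, Lemma 5 gives a local K-multiplicity, and hence a local k-multiplicity.

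For the second assertion of (2), put s = ⌊ℓ/ε⌋+1 and b = εs−ℓ ∈ {1,2}. Consider the projection followed by the linear inclusion,

𝐏^{(K−1)s} × S^b → 𝐏^{(K−1)s} ⊂ 𝐏^{Ks}.

This map has codimension ℓ, and PU = (1+x^{p−1})^sU. Since x^{(K−1)s} ≠ 0, Lemma 5 gives a local K-multiplicity for every homotopic map. The source has dimension at most (K−1)(ℓ+2)+2. Multiplying by the identity map of a torus gives every larger m. ∎

*Proof of Corollary D.* Put t₀ = t, and let t₁ < ⋯ < t_r be the positions of the binary ones of m above t. Choose J > t with 2^J > m, and put s = 2^J−1−m. Then

Sq(x^aU) = x^a(1+x)^{a+s}U.

Let a₀ = 0 and a_j = 2^{t₀}+⋯+2^{t_{j−1}}. We claim that a_j+s has digit 1 at position t_j and agrees with s above that position. This holds for j = 0. For j < r, the number s has ones strictly between t_j and t_{j+1}, and a zero at t_{j+1}. So adding 2^{t_j} carries exactly to position t_{j+1}, which proves the claim by induction.

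Lucas' theorem now gives

Sq^{2^{t_{r−1}}}⋯Sq^{2^{t₀}}U = x^{a_r}U.

This is nonzero because a_r ≤ m. The word is ℓ-excessive because ℓ+a_j < 2^{t₀}+a_j ≤ 2^{t_j}. Theorem A applies.

For the last statement, let t be the position of the lowest zero digit of m. Then r = α₂(m+1)−1. ∎
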